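\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\wit}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\toinp}{\stackrel{\Pv}{\longrightarrow}}

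\begin{document}

\title[Equal speed competition: a short proof]{Equal speed competition on the configuration model with infinite variance degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two colors spread at unit speed from two random vertices of a configuration model whose degrees follow a power law with exponent $\tau\in(2,3)$. Van der Hofstad and Komj\'athy showed that the outcome is decided by the ratio $q\le1$ of two random variables measuring how fast the neighborhoods of the sources grow. For $q\le\tau-2$ the weaker color paints a power of $n$ vertices, with an explicit oscillating exponent. For $q>\tau-2$ both colors paint a positive proportion.

We give a short proof of both statements. The upper bound on the exponent comes from the exchangeability of unpaired half-edges, and the lower bounds in both regimes come from a single recursion. The proof also removes the absolute continuity assumption from the coexistence theorem.
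\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model and the main result}
Fix $\tau\in(2,3)$, write $\alpha:=\tau-2$, and let $D\ge2$ be an integer-valued random variable such that, for some positive constants $c_1,C_1$,
\begin{equation}\label{eq:tail}
c_1x^{-(\tau-1)}\le\Pv(D>x)\le C_1x^{-(\tau-1)},\qquad x\ge1.
\end{equation}
In the configuration model, each vertex $v\in\{1,\dots,n\}$ carries $D_v$ half-edges. The $D_v$ are independent copies of $D$, except that $D_n$ is raised by one if their sum is odd. A uniform perfect matching of the half-edges gives the edges. We put $\mu:=\Ev[D]$ and define the forward degree $D^\star$ by $\Pv(D^\star=j)=(j+1)\Pv(D=j+1)/\mu$.

At time $0$, two uniformly chosen vertices $r$ and $b$ are painted red and blue. At time $t+1$, every unpainted vertex with a neighbor painted at time $t$ takes the color of that neighbor for good. If it has such neighbors of both colors, an independent fair coin decides. Let $\CR_\infty$ and $\CB_\infty$ be the final numbers of red and blue vertices. They are governed by the following variables.

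\begin{definition}[Growth rates]\label{def:Y}
Let $(Z^{(r)}_k)$ and $(Z^{(b)}_k)$ be independent Galton--Watson processes in which the root reproduces like $D$ and all other individuals like $D^\star$. Fix $0<\vr<\alpha^2/8$, and let $t_0$ be the first $k$ with $\max\{Z^{(r)}_k,Z^{(b)}_k\}\ge n^\vr$. For $j=r,b$ put
\[
Y_j^{(n)}:=\alpha^{t_0}\log Z^{(j)}_{t_0},\qquad Y_j:=\lim_{k\to\infty}\alpha^k\log Z^{(j)}_k,\qquad q:=Y_b^{(n)}/Y_r^{(n)}.
\]
\end{definition}

As usual, the two processes are coupled to the graph so that, with high probability (whp), they describe the neighborhoods of $r$ and $b$ up to generation $t_0$. Any coupling with the property in Lemma~\ref{lem:coupling} will do. By symmetry, it suffices to describe the outcome when $q\le1$.

Define integers $T_j$ and fractional parts $\theta_j\in[0,1)$ by
\begin{equation}\label{eq:T}
T_j+1+\theta_j=\frac{\log\log n-\log((\tau-1)Y_j^{(n)})}{|\log\alpha|},\qquad j=r,b.
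\end{equation}
Let $O$ be the event that $T_r+T_b-1$ is odd. Let $O_<:=O\cap\{\tau-1<\alpha^{\theta_r}+\alpha^{\theta_b}\}$ and $O_>:=O\setminus O_<$, and put
\begin{equation}\label{eq:f}
f_n:=\alpha^{(\theta_r-\theta_b-1-\ind_O)/2}\Big(\alpha^{\theta_b+\ind_{O_<}}+(\tau-1-\alpha^{\theta_r})\,\alpha^{\ind_{O_>}}\Big).
\end{equation}
The next two theorems form the main result of van der Hofstad and Komj\'athy \cite{HK}, who write $b_n^{(j)}$ for $\theta_j$.

\begin{theorem}[The size of the losing color]\label{thm:main}
On the event $\{q\le\tau-2\}$, we have $\CR_\infty/n\toinp1$ and
\begin{equation}\label{eq:main}
\frac{\log\CB_\infty}{(\tau-1)^{-1}f_n\log n}-\sqrt{\frac{Y_b}{Y_r}}\toinp0.
\end{equation}
In particular, given $q\le\tau-2$, the first term converges in distribution to $\sqrt{Y_b/Y_r}$ conditioned on $Y_b/Y_r\le\tau-2$.
\end{theorem}

\begin{theorem}[Coexistence]\label{thm:coex}
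There are deterministic functions $0<c(q)<C(q)<1$, both tending to $0$ as $q\searrow\tau-2$, such that whp on the event $\{\tau-2<q\le1\}$,
\[
c(q)\le\CB_\infty/n\le C(q),
\]
and red paints a positive proportion as well. More precisely, for some constants $a,A>0$ we have $\CR_\infty\ge n/A$ whp on this event, and we may take
\[
c(q)=\e^{-A/(q-\alpha)},\qquad C(q)=\min\{A(q-\alpha)^a,\,1-1/A\}.
\]
\end{theorem}

\begin{remark}
In \cite{HK}, coexistence is proved under the assumption that the law of $Y_r$ is absolutely continuous and that its support contains an interval $(0,K)$. We do not need this assumption.
\end{remark}

\begin{remark}
The fairness of the coins plays no role. Suppose that a tie at $v$ goes to blue when an independent uniform variable attached to $v$ falls below a threshold, which may depend on the past but stays in $[\pi,1-\pi]$ for some $\pi>0$. The proof below applies unchanged if ``$v$ has a blue coin'' is read as ``the variable of $v$ is below $\pi$''. The constants then depend on $\pi$.
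\end{remark}

\subsection{Discussion and open problems}
Competition with exponential passage times was studied by Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP} on random regular graphs, and by Ahlberg, Deijfen and Janson \cite{ADJ} for general degrees of finite variance. There, two colors with single sources coexist exactly when their rates agree. For $\tau\in(2,3)$, Deijfen and van der Hofstad \cite{DH} showed that the loser gets only a tight number of vertices. Van der Hofstad \cite{H} later simplified that proof and extended it to explosive passage times. Deterministic but unequal speeds were treated by Baroni, van der Hofstad and Komj\'athy \cite{BHK}.

The only earlier proof of Theorems~\ref{thm:main} and~\ref{thm:coex} that we know is the one in \cite{HK}, which builds on \cite{BHK}. It follows the colors through layers of increasing and then decreasing degree, with separate cases according to how they pass the hubs. For the first theorem it finds the largest blue degree, counts the paths leaving the largest blue vertices by a second moment argument, and bounds what red takes from these paths. For the second it describes alternating red and mixed bands of degrees, and then analyzes a random coloring of a stopped branching process. Our proof needs none of these steps. Beyond textbook probability, it uses only the theorem of Davies \cite{D}, which is already required to define $Y_j$. We do not revisit the further results of \cite{HK} on maximal degrees, typical distances and colorings of trees.

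Several ingredients are borrowed. The coupling in Lemma~\ref{lem:coupling} is standard \cite{HHZ,BHH}. The construction of the graph from independent labels, and the two laws of large numbers inside the proof of Lemma~\ref{lem:clear}, are taken from Janson and Luczak \cite{JL}; see also \cite{ACKM} for breadth-first search. The two branches of the map $\phi$ below are the climbing and avalanche phases of \cite{BHK,HK}. Lemma~\ref{lem:head} is related to the observation in \cite{ADJ} that, for equal exponential rates, the share of one type among the active half-edges is a martingale. Iterating the generating function, as in Lemma~\ref{lem:atoms}, is the classical approach to branching processes with infinite mean \cite{S,SB}.

We leave open the conjecture in \cite{HK} that, in the coexistence regime, $\CB_\infty/n$ is asymptotic to a function of $n$, $Y_r^{(n)}$ and $Y_b^{(n)}$. We also do not determine the true order of $\CB_\infty/n$ as $q\searrow\tau-2$.

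\subsection{Overview of the proof and structure of the paper}
A blue vertex is at least as close to $b$ as to $r$. Since distances are integers, such a vertex is \emph{strictly} closer to the ball of radius $t$ around $b$ than to the ball of radius $t-1$ around $r$, provided that it lies in neither. The unpaired half-edges of the two balls are exchangeable, so the probability of this is at most the blue share of those half-edges. The extra step given to blue multiplies $Y_b$ by $1/\alpha$, which explains the threshold $q=\alpha$. For a suitable $t$, this bound already gives the correct exponent.

The proof has four parts.
\begin{enumerate}[\upshape(i)]
\item \emph{Branching process phase} (Section~\ref{sc:BP}). This supplies the initial conditions at time $t_0$.
\item \emph{Growth phase} (Section~\ref{sc:growth}). We give the half-edges independent labels, in such a way that vertices are found in the order of their smallest label. All estimates then concern sums of independent variables.
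\item \emph{Two bounds for blue} (Section~\ref{sc:blue}). We prove the upper bound just described, and a recursive lower bound on the number of blue half-edges.
\item \emph{Iteration} (Sections~\ref{sc:exponent} and~\ref{sc:coex}). What remains is deterministic. A bounded number of rounds gives the exponent, and iterating further gives coexistence.
\end{enumerate}

\subsubsection*{Notation}
We write $\ell:=(\log n)^2$ and $L:=\sum_vD_v$. Positive constants $c,C$ depend only on the law of $D$ and on $\vr$, and may vary between occurrences. We write $x\asymp y$ for $cy\le x\le Cy$. Let $M_t(v)$ be the number of edges having an endpoint at distance less than $t$ from $v$.

Whp the sources are distinct and differ from vertex $n$, so by symmetry we take them to be the vertices $1$ and $2$. We have $L/n\toinp\mu$, and whp
\begin{equation}\label{eq:dmax}
\max_vD_v\le d_n:=n^{1/(1+\alpha)}\log n,\qquad D_1+D_2+D_n\le\log n.
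\end{equation}
The second bound makes the sources and the parity correction negligible in all sums over vertices below, and we treat the terms of these sums as i.i.d.

\section{The branching process phase}\label{sc:BP}
From \eqref{eq:tail} we get, for $x\ge1$ and $0<p\le1$,
\begin{equation}\label{eq:moments}
\Pv(D^\star>x)\asymp x^{-\alpha},\qquad\Ev[D\min\{1,pD\}]\asymp p^\alpha.
\end{equation}
Taking logarithms and summing a geometric series shows that, for positive sequences,
\begin{equation}\label{eq:iterate}
a_{k+1}\asymp a_k^\alpha\ \text{ for all }k\qquad\Longrightarrow\qquad a_k\asymp a_0^{\alpha^k}\ \text{ uniformly in }k.
\end{equation}
Let $g(p):=1-\Ev[(1-p)^{D^\star}]$, and let $g_k$ be its $k$th iterate. The function $g$ is continuous, increasing and concave on $[0,1]$. Since $g(p)>p$ on $(0,1)$, we have $g_k(p)\to1$ for $p>0$. By \eqref{eq:moments}, $g(p)\asymp p^\alpha$, and hence $g_k(p)\asymp p^{\alpha^k}$.

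\begin{lemma}[Contraction]\label{lem:contract}
There is a $\kappa<1$ such that, for $0<p\le p'\le1$ and $k\ge0$,
\[
\frac{g_k(p')}{g_k(p)}-1\le\kappa^k\Big(\frac{p'}p-1\Big).
\]
\end{lemma}

\begin{proof}
We have
\[
g(p)-pg'(p)=\Pv(\mathrm{Bin}(D^\star,p)\ge2)\ge\tfrac12\Pv(D^\star>4/p)\ge c\,g(p).
\]
So $pg'(p)\le\kappa g(p)$ for some $\kappa<1$, and concavity gives $g(p')-g(p)\le\kappa g(p)(p'-p)/p$. This is the case $k=1$, and the rest follows by induction.
\end{proof}

We use the following special case of the theorem of Davies.

\begin{theorem}[Davies \cite{D}]\label{thm:davies}
Let $(\wit Z_k)$ be a Galton--Watson process with $\wit Z_0=1$ and offspring variable $D^\star\ge1$, where $\Pv(D^\star>x)\asymp x^{-\alpha}$ with $0<\alpha<1$. Then $\alpha^k\log\wit Z_k$ converges almost surely to a limit $\wit Y\in(0,\infty)$.
\end{theorem}

Splitting at the first generation shows that $\wit Y$ is $\alpha$ times the maximum of $D^\star$ independent copies of $\wit Y$. Likewise, $Y_j$ exists and is $\alpha$ times the maximum of $D$ such copies. It follows that, almost surely,
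\begin{equation}\label{eq:as}
t_0\to\infty,\qquad t_0=O(\log\log n),\qquad q\to\frac{Y_b}{Y_r}\in(0,\infty),\qquad\frac{\log Z^{(j)}_{k+1}}{\log Z^{(j)}_k}\to\frac1\alpha.
\end{equation}

\begin{lemma}[No atoms]\label{lem:atoms}
The law of $Y_b/Y_r$ has no atoms, and $\Pv(Y_b/Y_r\le\alpha)>0$.
\end{lemma}

\begin{proof}
Let $G(y):=\Pv(\wit Y>y)$ and $G_-(y):=\Pv(\wit Y\ge y)$. Since $g_k(p)=1-\Ev[(1-p)^{\wit Z_k}]$, Theorem~\ref{thm:davies} gives
\[
G(y)=\lim_{k\to\infty}g_k\big(\exp(-y\alpha^{-k})\big)\asymp\e^{-y}
\]
at every continuity point $y>0$. Taking one-sided limits, $G_-(y)\asymp G(y)\asymp\e^{-y}$ for all $y>0$. The splitting above gives $G(y)=g_k(G(y\alpha^{-k}))$, and the same for $G_-$. By Lemma~\ref{lem:contract}, $G_-(y)/G(y)-1\le C\kappa^k$ for every $k$. Thus $\wit Y$ is unbounded and has no atoms. The same then holds for the independent variables $Y_r$ and $Y_b$, and the lemma follows.
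\end{proof}

\begin{lemma}[Coupling]\label{lem:coupling}
The graph and the two branching processes can be coupled so that whp the first $t_0$ rounds of breadth-first search from $r$ and $b$ produce two disjoint trees. These trees agree with generations $0,\dots,t_0$ of the two processes, and the forward degrees in generation $t_0$ agree with the offspring numbers.
\end{lemma}

\begin{proof}
Let $n_k$ be the number of vertices of degree $k$. Splitting the sum at $K=n^{1/6}$,
\[
\Ev\sum_kk\,\big|n_k/n-\Pv(D=k)\big|\le K^2n^{-1/2}+2\Ev[D\ind_{\{D>K\}}]\le Cn^{-\alpha/6}.
\]
So whp the degrees are such that the forward degree at a uniform half-edge is within total variation distance $n^{-\alpha/7}$ of $D^\star$. Draw $m=\lceil n^{\alpha/8}\rceil$ independent uniform half-edges. Their forward degrees can then be coupled to agree whp with independent copies of $D^\star$, which are also independent of the degree sequence. By \eqref{eq:dmax} and $m^2d_n/n\to0$, whp they lie at distinct vertices other than $r$ and $b$.

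Use these half-edges as the successive partners in the search, redrawing if one is unavailable. Whp the first $m$ steps then follow the two branching processes. Generation sizes are non-decreasing, so by \eqref{eq:as} the first $t_0$ rounds take at most $2t_0n^{\vr/\alpha+o(1)}\le m$ steps.
\end{proof}

After time $t_0$, sizes are powers of $n$, and their exponents evolve under the map
\[
\phi(x):=x+(1-\alpha)\min\{x/\alpha,\,1-x\},\qquad 0\le x\le1.
\]
This increasing map divides $x$ by $\alpha$ when $x\le\alpha/(1+\alpha)$, and otherwise multiplies $1-x$ by $\alpha$. We always have $1-\phi(x)\ge\alpha(1-x)$, and every positive orbit increases to $1$. For $t\ge t_0$ define
\[
x_{t_0}:=\frac{\log Z^{(r)}_{t_0}}{\log n},\quad y_{t_0}:=\frac{\log Z^{(b)}_{t_0}}{\log n},\quad x_{t+1}:=\phi(x_t),\quad y_{t+1}:=\phi(y_t),\quad z_t:=\max\{x_t,y_t\}.
\]
Then $y_{t_0}=qx_{t_0}$. By \eqref{eq:as} and Lemma~\ref{lem:coupling}, whp $t_0\le\sqrt{\log n}$, $\vr\le z_{t_0}\le\alpha/8$, and
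\begin{equation}\label{eq:start}
M_{t_0}(r)=n^{x_{t_0}+o(1)},\qquad M_{t_0}(b)=n^{y_{t_0}+o(1)},\qquad Z^{(b)}_{t_0+1}=n^{y_{t_0+1}+o(1)}.
\end{equation}

\subsubsection*{Convention}
By \eqref{eq:as}, it suffices to prove our results on the event $\{\eta\le q\le1/\eta\}$ for each fixed $\eta\in(0,1)$. On this event $x_{t_0},y_{t_0}\ge\eta\vr$. From now on we work on this event, take $n$ large, and assume each whp statement once it has been proved. The terms $o(1)$ are deterministic. They may depend on $\eta$ and on other fixed parameters, whereas the constants $c,C$ do not.

\section{The growth phase}\label{sc:growth}
Give every half-edge an independent uniform \emph{label} in $(0,1)$, and toss the coin of every vertex in advance. Let $\xi_v$ be the smallest label at $v$, let $N(I)$ be the number of labels in an interval $I$, and put
\[
S(p):=\sum_vD_v\ind_{\{\xi_v\le p\}}.
\]

An \emph{exploration} starts from one or both of the sources. In each step it \emph{selects} an unpaired half-edge at a vertex already found, using only the degrees, the coins and the pairs formed so far. It pairs this half-edge with the one of smallest label among the other unpaired half-edges. That label is the new \emph{level}. When nothing is left to select, we finish the matching by the same pairing rule, selecting in a fixed order.

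Given the pairs and levels so far, the labels of the unpaired half-edges are independent and uniform above the current level. Each partner is therefore uniform, and we obtain the configuration model. We shall use several explorations. By sampling the labels of each from their conditional law, we may assume that all of them produce the same graph and coins, with the graph coupled as in Lemma~\ref{lem:coupling}.

At level $p$, every half-edge with label at most $p$ has been paired. Hence \emph{a vertex $v$, other than a starting vertex, is found exactly when the level reaches $\xi_v$}. Moreover,
\begin{equation}\label{eq:steps}
m\le N((0,p])\le2m\qquad\text{if the level after $m$ steps is $p$.}
\end{equation}
The next lemma concerns only degrees, labels and coins. It holds for all intervals at once, so we may apply it to intervals that depend on the exploration.

\begin{lemma}[Typical labels]\label{lem:labels}
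Whp the following hold.
\begin{enumerate}[\upshape(a)]
\item $\frac12\mu n|I|<N(I)<2\mu n|I|$ for all intervals $I\subset[0,1]$ with $n|I|\ge\ell$.
\item For all $I=(p,p+\beta]\subset(0,\frac12]$ and all $d$ with
\[
1\le d\le d(I):=\min\big\{(n\beta/\ell)^{1/\alpha},\ 1/(p+\beta)\big\},
\]
at least $cn\beta d^{-\alpha}$ vertices $v\ne r,b$ have $\xi_v\in I$, a blue coin, and at least $d/4$ labels above $\frac12$.
\item $S(n^{x-1})=n^{\phi(x)+o(1)}$ uniformly for $2\ell\le n^x\le n$, and $S(p)\asymp np^\alpha$ for $n^{-1/2}\le p\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the degrees, $N(I)$ is $\mathrm{Bin}(L,|I|)$. Apply Chernoff's bound to the $O(n^2)$ intervals with endpoints in $n^{-1}\mathbb Z$ and length at least $\ell/(2n)$. Then approximate $I$ by such intervals from inside and outside.

(b) Round $I$ inwards to endpoints in $n^{-1}\mathbb Z$, and round $d$ up to an integer. This leaves $O(n^3)$ triples $(p,\beta,d)$, each with $d(p+\beta)\le2$ and $n\beta d^{-\alpha}\ge\ell/4$. By \eqref{eq:tail} there is a constant $K$ with $\Pv(d<D\le Kd)\ge cd^{-1-\alpha}$ for all $d\ge1$. A vertex of degree $k\in(d,Kd]$ has one label in $I$ and all others above $p+\beta$ with probability
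\[
k\beta(1-p-\beta)^{k-1}\ge4^{-2K}d\beta.
\]
Given this, with probability at least $\frac12$ at least $(k-1)/2\ge d/4$ of its labels exceed $\frac12$. The count in (b) is thus binomial with mean at least $cn\beta d^{-\alpha}$. It falls below half its mean with probability at most $\e^{-c\ell}$, and a union bound applies.

(c) Part (b) with $I=(0,p/2]$ and $d=d(I)$ gives
\[
S(p)\ge cnp\,\min\big\{(np/\ell)^{1/\alpha},\,1/p\big\}^{1-\alpha}\qquad\text{for }np\ge2\ell.
\]
This proves both lower bounds, since the minimum is $1/p$ when $p\ge n^{-1/2}$.

For the upper bounds, by monotonicity it suffices to treat the $O(\log n)$ values $p=2^{-i}\ge1/n$. We use $\Pv(\xi_v\le p\mid D_v)\le\min\{1,pD_v\}$ and \eqref{eq:moments}. First, $\Ev[S(p)]\le Cnp^\alpha$, so $\Pv(S(p)>\ell np^\alpha)\le C/\ell$. Second, with $d=(\ell np)^{1/\alpha}$,
\[
\Pv(S(p)>d)\le\Ev\sum_v\min\{1,D_v/d\}\ind_{\{\xi_v\le p\}}\le Cnpd^{-\alpha}=C/\ell.
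\]
So whp $S(p)\le\min\{\ell np^\alpha,(\ell np)^{1/\alpha}\}$ for all these $p$, which is the first upper bound. For the second, \eqref{eq:dmax} allows us to discard degrees above $d_n$. The remaining sum has mean at most $Cnp^\alpha$ and variance at most $Cd_nnp^\alpha$. By Chebyshev's inequality it exceeds $2Cnp^\alpha$ with probability $O(d_n/(np^\alpha))$. For $p\ge n^{-1/2}$ this is $O(n^{-c})$, because $1/(1+\alpha)<1-\alpha/2$.
\end{proof}

We say that $p$ is \emph{cleared at} $\hat p\ge p$ if the following holds when the level is $\hat p$: all half-edges at the starting vertices and at vertices with $\xi_v\le p$ have been paired, and no other half-edge has been selected. In breadth-first search, the level at the end of one round is cleared at the end of the next.

\begin{lemma}[From one level to the next]\label{lem:clear}
In any given exploration, whp the following holds whenever $p\ge2\ell/n$ is cleared at $\hat p$:
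\[
n\hat p\asymp S(p)\qquad\text{and}\qquad\hat p=g(p)+o(1).
\]
\end{lemma}

\begin{proof}
The half-edges that must be paired number $S(p)+O(\log n)\asymp S(p)$, and each step up to level $\hat p$ pairs one or two of them. The first claim now follows from \eqref{eq:steps} and Lemma~\ref{lem:labels}(a).

For the second claim, let $U(s)$ be the number of half-edges still unpaired after all steps of level at most $s$. Given $L$, the successive increments of $-\log(1-\text{level})$ are independent exponential variables with rates $L-1,L-3,\dots$. For fixed $\lambda\in(0,1)$, the sum of the first $\lfloor\lambda L/2\rfloor$ has mean $-\frac12\log(1-\lambda)+o(1)$ and variance $O(1/n)$. This gives the first of the two limits
\[
\frac{U(s)}{\mu n}\toinp(1-s)^2,\qquad\frac{W(p,s)}{\mu n}\toinp(1-s)(1-g(p)).
\]
In the second, $p\le s$, and $W(p,s)$ counts the labels above $s$ at non-starting vertices with $\xi_v>p$. That limit is the law of large numbers, as $\Ev[D(1-p)^{D-1}]=\mu(1-g(p))$. Both limits are uniform, since the counts are monotone and the limits are continuous.

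Suppose that $p$ is cleared at $\hat p$. Then $U(s)\ge W(p,s)$ for $p\le s\le\hat p$, with equality at $s=\hat p$. Hence
\[
(1-s)(s-g(p))\le o(1)\quad\text{for }p\le s\le\hat p,\qquad(1-\hat p)(g(p)-\hat p)\le o(1).
\]
If $\hat p\ge g(p)$, take $s=(g(p)+\hat p)/2$ in the first inequality. If $\hat p<g(p)$, use the second. In both cases $(\hat p-g(p))^2\le o(1)$.
\end{proof}

\begin{corollary}[Growth of balls]\label{cor:balls}
For fixed $k$ and $t_0\le t\le t_0+k$, we have $M_t(r)=n^{x_t+o(1)}$ and $M_t(b)=n^{y_t+o(1)}$.
\end{corollary}

\begin{proof}
For $t=t_0$ this is \eqref{eq:start}. Explore from $r$ alone, breadth first, so that $t$ rounds take $M_t(r)$ steps. If $M_t(r)=n^{x_t+o(1)}$, then the level after round $t$ is $p=n^{x_t-1+o(1)}$, by \eqref{eq:steps} and Lemma~\ref{lem:labels}(a). Lemmas~\ref{lem:clear} and~\ref{lem:labels}(c) give $M_{t+1}(r)\asymp S(p)=n^{\phi(x_t)+o(1)}$. The same argument applies to $b$.
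\end{proof}

\section{Two bounds for blue}\label{sc:blue}
A vertex $v$ is painted at time $\dist(v,\{r,b\})$, which we call its \emph{generation}. Every blue vertex therefore belongs to
\[
\CV:=\{v:\ \dist(v,b)\le\dist(v,r),\ \dist(v,b)<\infty\}.
\]

\subsection{The upper bound}

\begin{lemma}[A head start of one step]\label{lem:head}
Whp, for every $1\le t\le\log n$ such that $M_t(r)\ge2(M_{t-1}(r)+M_t(b))$,
\[
\CB_\infty\le|\CV|\le1+M_t(b)+4\ell n\,\frac{M_{t+1}(b)}{M_t(r)}.
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $\CU$ be the union of the ball of radius $t-1$ around $r$ and the ball of radius $t$ around $b$. Condition on the degrees and on the edges counted by $M_{t-1}(r)$ or $M_t(b)$. These edges lie inside $\CU$, and the remaining half-edges are matched uniformly. Let $\CH$ be the set of remaining half-edges at $\CU$. Let $\CH_r$ consist of those in the first ball, and put $\CH_b:=\CH\setminus\CH_r$.

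For $v\notin\CU$, let $\Gamma(v)\subset\CH$ be the set of half-edges through which shortest paths from $v$ to $\CU$ enter $\CU$. If $\Gamma(v)$ meets $\CH_r$, then
\[
\dist(v,r)\le\dist(v,\CU)+t-1<\dist(v,\CU)+t\le\dist(v,b).
\]
So $v\in\CV$ implies $\varnothing\ne\Gamma(v)\subset\CH_b$. A permutation of $\CH$ preserves the law of the remaining matching, and it maps $\Gamma(v)$ to the corresponding set for the permuted matching. Given $\Gamma(v)\ne\varnothing$, a uniform element of $\Gamma(v)$ is therefore uniform on $\CH$. Hence $v\in\CV$ has conditional probability at most $|\CH_b|/|\CH|$, read as $0$ if $\CH$ is empty.

By Markov's inequality and a union bound, whp $|\CV\setminus\CU|\le\ell n|\CH_b|/|\CH|$ for all $t\le\log n$. Now $|\CH_b|\le2M_{t+1}(b)$. Every edge counted by $M_t(r)$ has either been revealed or uses a half-edge of $\CH$, so $|\CH|\ge M_t(r)-M_{t-1}(r)-M_t(b)\ge M_t(r)/2$. Finally, $\CV\cap\CU$ lies within distance $t$ of $b$, so it has at most $1+M_t(b)$ vertices.
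\end{proof}

\subsection{The lower bound}
Explore from both sources. In round $t+1$, pair the remaining half-edges of generation $t$ in the following order: first those at blue vertices, then those at the other vertices of $\CV$, and then the rest. A vertex of generation $t+1$ is in $\CV$ exactly when it has a neighbor of generation $t$ in $\CV$. So colors and membership of $\CV$ are known when they are needed.

Let $p_t$ be the level after round $t$. Let $p_t'\in[p_t,p_{t+1}]$ be the level in round $t+1$ when generation $t$ of $\CV$ has been dealt with. For $v\ne r,b$,
\begin{equation}\label{eq:V}
v\text{ is in $\CV$ and has generation }t+1\quad\Longleftrightarrow\quad p_t<\xi_v\le p_t'.
\end{equation}
Thus \emph{$p_t$ is cleared at $p_{t+1}$, and $p_t'$ is cleared at $p_{t+1}'$}. The edges formed up to level $p_t$ are those counted by $M_t(r)$ or $M_t(b)$. Up to level $p_t'$ they are those counted by $M_t(r)$ or $M_{t+1}(b)$. By Corollary~\ref{cor:balls}, \eqref{eq:steps} and Lemma~\ref{lem:labels}(a), for fixed $k$ and $t_0\le t\le t_0+k$,
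\begin{equation}\label{eq:levels}
np_t=n^{z_t+o(1)},\qquad np_t'=n^{\max\{x_t,\,y_{t+1}\}+o(1)}.
\end{equation}

Let $8\mu n\beta_t$ be the number of half-edges at blue vertices of generation $t$ that are unpaired after round $t$. Since $L<2\mu n$, we have $\beta_t<\frac14$.

\begin{lemma}[The blue recursion]\label{lem:blue}
If $n\beta_t\ge\ell$ and $p_{t+1}\le\frac14$, then $\CB_\infty\ge cn\beta_t$ and
\begin{equation}\label{eq:blue}
\beta_{t+1}\ge c\,\beta_t\min\big\{(n\beta_t/\ell)^{1/\alpha},\ 1/\beta_t,\ 1/p_t\big\}^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Round $t+1$ begins with at least $4\mu n\beta_t$ steps that select blue half-edges. The interval $I=(p_t,p_t+\beta_t]$ holds fewer labels than that, so the level passes through all of $I$ during these steps. Every $v\ne r,b$ with $\xi_v\in I$ and a blue coin is thus painted blue at time $t+1$. Its half-edges with labels above $\frac12$ are still unpaired after round $t+1$, because $p_{t+1}\le\frac14$. Now apply Lemma~\ref{lem:labels}(b), with $d=1$ for the first claim and with $d=d(I)$ for the second.
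\end{proof}

On the scale of exponents, \eqref{eq:blue} becomes the recursion
\begin{equation}\label{eq:h}
h_{t_0}:=y_{t_0+1},\qquad h_{t+1}:=h_t+(1-\alpha)\min\{h_t/\alpha,\ 1-h_t,\ 1-z_t\}.
\end{equation}

\begin{corollary}\label{cor:blue}
For fixed $k$ and $t_0\le t\le t_0+k$, both $n\beta_t$ and $\CB_\infty$ are at least $n^{h_t-o(1)}$.
\end{corollary}

\begin{proof}
We have $8\mu n\beta_{t_0}=Z^{(b)}_{t_0+1}=n^{h_{t_0}+o(1)}$ by \eqref{eq:start}. The right-hand side of the recursion \eqref{eq:h} is increasing in $h_t$ and Lipschitz in $(h_t,z_t)$. So the claim follows by induction from Lemma~\ref{lem:blue} and \eqref{eq:levels}. The hypotheses of the lemma hold at each step, since $h_t\ge\eta\vr$ and $1-z_{t+1}\ge\alpha^{k+1}/2$.
\end{proof}

\section{The number of blue vertices when $q\le\tau-2$}\label{sc:exponent}
We now check that the two bounds of Section~\ref{sc:blue} agree.

\begin{proof}[Proof of \eqref{eq:main}]
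Let $q\le\alpha$. Then $y_{t_0+1}=qx_{t_0}/\alpha\le x_{t_0}$. As $\phi$ is increasing, $y_{t+1}\le x_t=z_t$ for all $t\ge t_0$. Define
\[
\sigma:=\min\{t\ge t_0:\ y_{t+1}>\alpha(1-x_t)\},\qquad H:=y_{\sigma+1}+1-x_\sigma.
\]
Since $y_t\ge\eta\vr$ and $x_{t_0}\ge\vr$, the difference $\sigma-t_0$ is bounded in terms of $\eta$. Also $x_\sigma\ge y_{\sigma+1}>\alpha(1-x_\sigma)$, so $x_\sigma>\alpha/(1+\alpha)$ and $\sigma>t_0$. We show that $\CB_\infty=n^{H+o(1)}$, and then evaluate $H$.

\smallskip
\emph{Lower bound.} For $t_0\le t<\sigma$ we have $y_{t+1}/\alpha\le1-x_t\le1-y_{t+1}$. By induction,
\begin{equation}\label{eq:geom}
h_t=y_{t+1}=y_t/\alpha\qquad\text{for }t_0\le t\le\sigma.
\end{equation}
For $t\ge\sigma$ we claim that $h_t=y_{\sigma+1}+x_t-x_\sigma$. If this holds at $t$, then $\alpha(1-x_t)<y_{\sigma+1}\le h_t\le x_t$. The minimum in \eqref{eq:h} is then $1-x_t$, so $h_{t+1}-h_t=(1-\alpha)(1-x_t)=x_{t+1}-x_t$, and the claim holds at $t+1$. Thus $H-h_{\sigma+k}=1-x_{\sigma+k}\le\alpha^k$. As $k$ is arbitrary, Corollary~\ref{cor:blue} gives $\CB_\infty\ge n^{H-o(1)}$.

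\smallskip
\emph{Upper bound.} By Corollary~\ref{cor:balls}, $M_{\sigma-1}(r)+M_\sigma(b)\le n^{x_{\sigma-1}+o(1)}$ and $M_\sigma(r)=n^{x_\sigma+o(1)}$. Both $x_{\sigma-1}$ and $1-x_{\sigma-1}$ are at least $y_\sigma\ge\eta\vr$, so $x_\sigma-x_{\sigma-1}\ge(1-\alpha)\eta\vr$. Hence Lemma~\ref{lem:head} applies with $t=\sigma$, and it gives
\[
\CB_\infty\le n^{y_\sigma+o(1)}+n^{1+y_{\sigma+1}-x_\sigma+o(1)}=n^{H+o(1)}.
\]

\smallskip
\emph{The value of $H$.} By \eqref{eq:T},
\[
(1+\alpha)x_{t_0}=\alpha^{T_r+1+\theta_r-t_0},\qquad(1+\alpha)y_{t_0}=\alpha^{T_b+1+\theta_b-t_0}.
\]
So $x_t$ first exceeds $\alpha/(1+\alpha)$ at $t=T_r+1\le\sigma$, where it equals $\alpha^{\theta_r}/(1+\alpha)$. From then on, each step multiplies $1-x_t$ by $\alpha$. Put
\[
m:=T_b-T_r-1,\qquad i:=\sigma-T_r-1,\qquad u:=\alpha^{\theta_b},\qquad w:=1+\alpha-\alpha^{\theta_r}.
\]
Then $O=\{m\text{ is odd}\}$ and $O_<=O\cap\{u>w\}$. Using \eqref{eq:geom},
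\[
(1+\alpha)y_{\sigma+1}=\alpha^{m-i}u,\qquad(1+\alpha)(1-x_\sigma)=\alpha^iw.
\]
The definition of $\sigma$ gives $y_{\sigma+1}>\alpha(1-x_\sigma)$ and $\alpha y_{\sigma+1}=y_\sigma\le\alpha(1-x_{\sigma-1})\le1-x_\sigma$. Therefore $\alpha^{m-2i}u/w\in(\alpha,1/\alpha]$. Since $u/w$ also lies in this interval, $m-2i$ equals $0$ outside $O$, equals $1$ on $O_<$, and equals $-1$ on $O_>$. It follows that
\[
(1+\alpha)H=\alpha^{(m-\ind_O)/2}\big(\alpha^{\ind_{O_<}}u+\alpha^{\ind_{O_>}}w\big)=\sqrt q\,f_n,
\]
where the last step uses $q=\alpha^{m+1+\theta_b-\theta_r}$ and \eqref{eq:f}. As $f_n\ge\alpha^2$ and $q\to Y_b/Y_r$, this proves \eqref{eq:main}.
\end{proof}

\section{Coexistence when $q>\tau-2$}\label{sc:coex}
The remaining assertions of both theorems follow from the next proposition, in which $q>1$ is allowed.

\begin{proposition}\label{prop:linear}
There are constants $a\in(0,1]$ and $C$ such that, for each fixed $\ve\in(0,1-\alpha]$, whp the following hold.
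\begin{enumerate}[\upshape(a)]
\item If $q\ge\alpha+\ve$, then $\CB_\infty\ge\e^{-C/\ve}n$.
\item If $q\le\alpha+\ve$, then $n-\CR_\infty\le C\ve^an$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k_1$ such that $k_1$ iterations of $\phi$ take $\vr$ above $2/3$, and let $t_1:=t_0+k_1$. Then $c\le1-z_{t_1}\le1/3$, so $n^{-1/2}\le p_{t_1}\le n^{-c}$ by \eqref{eq:levels}. Lemmas~\ref{lem:clear} and~\ref{lem:labels}(c) give
\begin{equation}\label{eq:descent}
p_{t+1}\asymp p_t^\alpha,\qquad p_{t+1}'\asymp(p_t')^\alpha\qquad\text{for all }t\ge t_1.
\end{equation}
Next, $y_{t_0+1}-z_{t_0}=z_{t_0}(\min\{q,1\}-\alpha)/\alpha$, and the slopes of $\phi$ are $\alpha$ and $1/\alpha$. So $y_{t_1+1}-z_{t_1}=\gamma(\min\{q,1\}-\alpha)(1-z_{t_1})$ for some $\gamma\asymp1$. By \eqref{eq:levels},
\begin{equation}\label{eq:lead}
n^{y_{t_1+1}-1}=p_{t_1}^{\,1-\gamma(\min\{q,1\}-\alpha)+o(1)}.
\end{equation}

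In each part we shall fix a number $\zeta\in(0,1]$ with $\zeta\asymp\ve$, and put $\delta:=c_0^{1/\zeta}$, where $c_0\le1/\e$ is a small constant. By \eqref{eq:descent} and \eqref{eq:iterate}, $\lim_tp_t\ge c$. So for small $c_0$ there is a last round $t_2\ge t_1$ with $p_{t_2}\le\delta$, and
\begin{equation}\label{eq:t2}
c\delta^{1/\alpha}\le p_{t_2}\le\delta,\qquad p_{t_2+1}\le C\delta^\alpha\le\tfrac14.
\end{equation}

\smallskip
(a) Here $y_{t+1}>z_t$ for all $t\ge t_0$, so \eqref{eq:h} gives $h_t=y_{t+1}$ throughout. By Corollary~\ref{cor:blue} and \eqref{eq:lead}, $\beta_{t_1}\ge p_{t_1}^{1-\zeta}$ with $\zeta=c\ve$. We claim that
\[
\beta_t\ge c_0\,p_t^{1-\zeta}\qquad\text{for }t_1\le t\le t_2.
\]
If this holds at $t$, then $\beta_t\ge p_t\ge n^{-1/2}$, because $p_t^\zeta\le c_0$. The minimum in \eqref{eq:blue} is then $1/\beta_t$, and \eqref{eq:descent} gives
\[
\beta_{t+1}\ge c\beta_t^\alpha\ge c'c_0^\alpha\,p_{t+1}^{1-\zeta},
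\]
where $c'>0$ depends on neither $c_0$ nor $\zeta$. Choosing $c_0$ with $c_0^{1-\alpha}\le c'$ proves the claim. By Lemma~\ref{lem:blue} and \eqref{eq:t2}, $\CB_\infty\ge cn\beta_{t_2}\ge cnp_{t_2}\ge\e^{-C/\ve}n$.

\smallskip
(b) By \eqref{eq:levels} and \eqref{eq:lead}, $p_{t_1}'\le p_{t_1}^{1-\zeta}$ with $\zeta=C\ve$. We may assume $\zeta\le1$, since otherwise the assertion is trivial. By \eqref{eq:descent} and \eqref{eq:iterate}, $p_t'\le Cp_t^{1-\zeta}$ for all $t\ge t_1$. Write $p:=p_{t_2}$ and $p':=p_{t_2}'$. Then \eqref{eq:t2} gives $p'/p\le C\delta^{-\zeta/\alpha}=Cc_0^{-1/\alpha}$, a constant. By Lemmas~\ref{lem:clear} and~\ref{lem:contract} and the uniform continuity of $g$, for each fixed $k$,
\[
p_{t_2+k}'-p_{t_2+k}=g_k(p')-g_k(p)+o(1)\le C\kappa^kg_k(p)+o(1)\le C\kappa^k\delta^{\alpha^k}+o(1).
\]
Since $p\ge c\delta^{1/\alpha}$, we can also fix $J=J(\delta)$ such that $p_{t_2+J}=g_J(p)+o(1)\ge1-\delta$.

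Let $v\ne b$ be a vertex that is never painted red. By \eqref{eq:V}, the label $\xi_v$ lies in $(0,\delta]$, in $(1-\delta,1]$, or in one of the intervals $(p_{t_2+k},p_{t_2+k}']$ with $0\le k<J$. By Lemma~\ref{lem:labels}(a), every interval $I$ holds at most $2\mu(n|I|+\ell)$ labels. Hence
\[
\frac{n-\CR_\infty}n\le C\sum_{k\ge0}\kappa^k\delta^{\alpha^k}+o(1).
\]
Choose $a\in(0,1]$ with $\kappa<\alpha^a$. Since $\delta^{\alpha^k}\le\exp(-\alpha^k/\zeta)\le(\zeta\alpha^{-k})^a$, the sum is at most $C\ve^a$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
On $\{q\le\alpha\}$, Proposition~\ref{prop:linear}(b) applies for every $\ve$, so $\CR_\infty/n\toinp1$. The convergence in distribution follows from \eqref{eq:main}, \eqref{eq:as} and Lemma~\ref{lem:atoms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
Fix $k$, and apply Proposition~\ref{prop:linear} with $\ve=2^{-i}(1-\alpha)$ for $i=0,\dots,k$. Whp on $\{\alpha+2^{-k}(1-\alpha)\le q\le1\}$, we obtain
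\[
\e^{-2C/(q-\alpha)}\le\CB_\infty/n\le2C(q-\alpha)^a,
\]
with constants that do not depend on $k$. By \eqref{eq:as} and Lemma~\ref{lem:atoms},
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Pv\big(\alpha<q<\alpha+2^{-k}\big)=0.
\]
So these bounds hold whp on $\{\alpha<q\le1\}$.

Finally, exchanging the colors replaces $q$ by $1/q\ge1$. Proposition~\ref{prop:linear}(a) with $\ve=1-\alpha$ then gives $n-\CB_\infty\ge\CR_\infty\ge\e^{-C/(1-\alpha)}n$. The theorem follows for any sufficiently large $A$.
\end{proof}

\end{document}
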